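\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\newcommand{\cH}{{\cal H}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cN}{{\cal N}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{Relative spectral bounds of Lidskii type\\ for selfadjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a selfadjoint, not necessarily semibounded operator be perturbed by a
symmetric form of relative bound less than one. We show that the whole spectra
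of the two operators can be matched, respecting order and multiplicities, so that
the relative displacements obey two families of inequalities of Lidskii type.
Neither a spectral gap nor compactness is needed. The first members of the two
families give Veseli\'c's two-sided eigenvalue bound. A converse theorem for
matrices shows that our list of inequalities is complete.
\end{abstract}

\section{Introduction}

Our aim is to determine how far the spectrum of a selfadjoint operator, taken as
a whole, can move under a relatively form bounded perturbation. Let first \(H\)
and
\[
T=H+A
\]
be Hermitian matrices with the increasingly ordered eigenvalues \(\lambda_k\) and
\(\mu_k\). Weyl's bound
\begin{equation}\label{weyl}
\min\sigma(A)\le\mu_k-\lambda_k\le\max\sigma(A)
\end{equation}
treats one eigenvalue at a time. Lidskii's theorem is a `collective' bound: the sum
of any \(m\) of the differences \(\mu_k-\lambda_k\) lies between the sum of the
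\(m\) smallest and the sum of the \(m\) largest eigenvalues of \(A\).

For unbounded or strongly graded \(H\) the appropriate hypothesis is
\begin{equation}\label{formbound}
|(A\psi,\psi)|\le a\|\psi\|^2+b(|H|\psi,\psi),\qquad 0\le b<1 .
\end{equation}
Then
\[
A=W^{1/2}CW^{1/2},\qquad W=a+b|H|,\qquad \|C\|\le1,
\]
and we measure the motion of the spectrum by the \emph{relative displacements}
\(\delta_k\) in
\begin{equation}\label{delta}
\mu_k=\lambda_k+\delta_k(a+b|\lambda_k|).
\end{equation}
The counterpart of (\ref{weyl}) is
\begin{equation}\label{ves}
\min\sigma(C)\le\delta_k\le\max\sigma(C),\quad\mbox{in particular}\quad
|\mu_k-\lambda_k|\le a+b|\lambda_k| .
\end{equation}
For matrices and \(a=0\) the last estimate is due to Veseli\'c and Slapni\v{c}ar
\cite{vessla}. The main result of Veseli\'c \cite{ves}, Theorems 4.13 and 4.15,
carries (\ref{ves}) over to eigenvalues in a gap of the essential spectrum of an
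arbitrary selfadjoint \(H\). There \(A\) is a form and \(T\) is the
pseudo-Friedrichs extension. Two further hypotheses are made. At one end of the
gap there must be an `impenetrable' point, which the spectrum does not reach
during the perturbation and from which the eigenvalues are counted. In addition,
one needs either a second such point or a compactness condition on the
perturbation. Seelmann \cite{seel2}, Proposition 2.2, proved the last estimate in
(\ref{ves}) for operator perturbations by means of the minimax principle of
\cite{des}, keeping only the first hypothesis. Related results on gaps which
survive the perturbation are found in \cite{ct,nttv,seel1}.

Collective bounds are known in two special situations. For \(b=0\) there is
Lidskii's theorem and its extension by Kato \cite{kato87} to compact
perturbations of bounded operators. For \(a=0\) and a positive definite matrix
\(H\) there is the multiplicative Lidskii theorem, see Li and Mathias \cite{lm}
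and \cite{bhatia}, Ch.~III. For indefinite \(H\) we know of no bound of this type
in terms of \(C\), even for matrices.

We prove that (\ref{formbound}) alone is enough. \emph{The whole spectra of \(H\)
and \(T\) can be arranged in pairs \((\lambda_k,\mu_k)\), respecting order and
multiplicities, so that for every set \(S\) of \(m\) indices}
\begin{equation}\label{main}
\prod_{k\in S}(1-b\delta_k)\ge\prod_{j=1}^m(1-bc_j^+),\qquad
\prod_{k\in S}(1+b\delta_k)\ge\prod_{j=1}^m(1+bc_j^-).
\end{equation}
Here \(c_1^+\ge c_2^+\ge\cdots\) and \(c_1^-\le c_2^-\le\cdots\) are the minimax
values of \(C\), counted from above and from below. For \(b=0\) the products are
replaced by Lidskii's sums. The case \(m=1\) is (\ref{ves}), now free of both
additional hypotheses. If an impenetrable point does exist, then (\ref{main})
holds for the eigenvalues counted from it, as in \cite{ves}. One consequence of
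(\ref{main}) is the relative Hoffman--Wielandt inequality
\begin{equation}\label{hw}
\sum_k|\delta_k|^p\le\Tr|C|^p,\qquad\mbox{if }\ b\|C\|\le1-\frac1p .
\end{equation}

These results are best possible. For matrices, every vector allowed by
(\ref{main}) is, up to the order of its entries, a limit of vectors of relative
displacements with the prescribed eigenvalues of \(C\). Neither the threshold in
(\ref{hw}) nor the condition \(b<1\) can be relaxed.

In Sect.~2 we fix the setting, in which \(a+b|t|\) is replaced by an arbitrary
Lipschitz weight. Sect.~3 treats matrices. The passage to operators needs care,
because finite sections of \(T\) may have spurious eigenvalues. We therefore
enclose \(T\) between two forms which are diagonal up to a finite block, and in
Sect.~4 we show how such an enclosure counts the spectrum of \(T\). The main
theorem and its corollaries are in Sect.~5, the converse is in Sect.~6. Two
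elementary proofs are left to the Appendix.

\section{Construction of the operator}

Let \(H\) be selfadjoint in a Hilbert space \(\cH\), let \(E_H\) be its spectral
measure and \(h\) its form on \(\cQ={\cal D}(|H|^{1/2})\). We write
\(h[\psi]=h(\psi,\psi)\), and similarly for other forms. The dimension of a
projection is that of its range; infinite dimensions are not distinguished from
each other.

A \emph{weight} is a function \(w:\sigma(H)\to[0,\infty)\) such that, for some
real \(\beta_-\le\beta_+\),
\begin{equation}\label{weight}
\beta_-\le\frac{w(t)-w(s)}{t-s}\le\beta_+,\qquad s,t\in\sigma(H),\ s\ne t .
\end{equation}
Put \(W=w(H)\). Let \(C\) be bounded and selfadjoint with
\begin{equation}\label{small}
1+\beta_-c>0,\quad 1+\beta_+c>0\qquad\mbox{for all }c\in\sigma(C),
\end{equation}
and set
\begin{equation}\label{tau}
\tau(\psi,\phi)=h(\psi,\phi)+(CW^{1/2}\psi,W^{1/2}\phi),\qquad\psi,\phi\in\cQ .
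\end{equation}
The situation of Sect.~1 is \(w(t)=a+b|t|\), \(\beta_\pm=\pm b\); then
(\ref{small}) means \(b\|C\|<1\). In general, (\ref{weight}) and (\ref{small})
give constants \(\kappa,\eta_0>0\) such that \(1+\beta_\pm c\ge\kappa\) for
\(\min\sigma(C)-\eta_0\le c\le\max\sigma(C)+\eta_0\). For these \(c\)
\begin{equation}\label{mono}
\mbox{the difference quotients of }\ t\mapsto t+cw(t)\ \mbox{ are at least }\kappa .
\end{equation}

\begin{prop}\label{construction}
There is a unique selfadjoint operator \(T\) with
\begin{equation}\label{repr}
{\cal D}(T)\subseteq\cQ,\qquad (T\psi,\phi)=\tau(\psi,\phi),\quad
\psi\in{\cal D}(T),\ \phi\in\cQ .
\end{equation}
\end{prop}
Under (\ref{formbound}) this is the operator of \cite{ves}, Theorem 2.11. The
device of multiplying by the sign of \(H\), used below, is also found in
\cite{ves}, Sect.~2.

\medskip\noindent
{\bf Proof.} Let \(P_+=E_H([0,\infty))\), \(P_-=1-P_+\), \(J=P_+-P_-\) and
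\(\tau_M=\tau+M(J\cdot,\cdot)\). This form is bounded on \(\cQ\) with the graph
norm. By (\ref{mono}), for large \(M\),
\[
\Re\,\tau_M(\psi,J\psi)=\tau[P_+\psi]-\tau[P_-\psi]+M\|\psi\|^2
\ge\kappa\||H|^{1/2}\psi\|^2+\|\psi\|^2 .
\]
By the Lax--Milgram theorem, for each \(f\in\cH\) there is a unique \(Gf\in\cQ\)
with \(\tau_M(Gf,\phi)=(f,\phi)\) for all \(\phi\in\cQ\). The operator \(G\) is
bounded, symmetric and injective, so \(T=G^{-1}-MJ\) is selfadjoint and satisfies
(\ref{repr}). If \(T_1\) is another such operator, then (\ref{repr}) gives
\(T\subseteq T_1^*=T_1\), hence \(T=T_1\). Q.E.D.

\medskip
For integers \(1\le j\le\dim\cH\) let
\[
c_j^+=\sup_{\dim{\cal L}=j}\ \min_{\psi\in{\cal L},\,\|\psi\|=1}(C\psi,\psi),\qquad
c_j^-=\inf_{\dim{\cal L}=j}\ \max_{\psi\in{\cal L},\,\|\psi\|=1}(C\psi,\psi).
\]
If \(\dim\cH=\infty\), these converge to \(c_\infty^+=\max\sigma_{ess}(C)\) and
\(c_\infty^-=\min\sigma_{ess}(C)\), respectively. We will use the increasing
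functions
\[
L_\beta(x)=\frac{\log(1+\beta x)}{\beta}\quad(\beta\ne0),\qquad L_0(x)=x .
\]

\begin{definition}\label{dominated}
A finite or infinite sequence \((\delta_k)\) with at most \(\dim\cH\) terms is
{\em dominated by} \(C\), if its terms lie in \([c_1^-,c_1^+]\) and, for every
\(m\) and every set \(S\) of \(m\) indices,
\begin{align}
\sum_{k\in S}L_{\beta_-}(\delta_k)&\le\sum_{j=1}^mL_{\beta_-}(c_j^+),\label{upper}\\
\sum_{k\in S}L_{\beta_+}(\delta_k)&\ge\sum_{j=1}^mL_{\beta_+}(c_j^-).\label{lower}
\end{align}
\end{definition}
For \(\beta_\pm=\pm b\), \(b>0\), these are the inequalities (\ref{main}).

\section{Finite matrices}

Let \(X,Y\) be Hermitian matrices with the increasingly ordered eigenvalues
\(x_k,y_k\). We use the monotonicity of ordered eigenvalues and the majorisations
of Lidskii and Ky Fan,
\begin{equation}\label{classical}
(x_k-y_k)_k\prec\lambda(X-Y),\qquad \lambda(X+Y)\prec(x_k+y_k)_k ,
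\end{equation}
where \(\lambda(\cdot)\) is the vector of eigenvalues. Recall also that
\(u\prec v\) implies \(\prod u_k\ge\prod v_k\) for vectors with positive entries
(\cite{bhatia}, Ch.~II, III). The determinant bounds which follow from these
facts are those of Fiedler \cite{fiedler}.

\begin{theorem}\label{matrix}
Let \(\dim\cH=n<\infty\) and assume (\ref{weight}), (\ref{small}). Then the
increasingly ordered eigenvalues \(\lambda_k\) of \(H\) and \(\mu_k\) of
\(T=H+W^{1/2}CW^{1/2}\) satisfy \(\mu_k=\lambda_k+\delta_kw(\lambda_k)\) with a
sequence \((\delta_k)\) dominated by \(C\).
\end{theorem}
{\bf Proof.} We may assume \(w>0\); otherwise replace \(w\) by \(w+\epsilon\),
keep \(C\), and take a convergent subsequence of the resulting vectors \(\delta\)
as \(\epsilon\downarrow0\). For \(c\in[c_1^-,c_1^+]\) the ordered eigenvalues of
\(H+cW\) are \(\lambda_k+cw(\lambda_k)\), by (\ref{mono}). So
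\(H+c_1^-W\le T\le H+c_1^+W\) gives \(c_1^-\le\delta_k\le c_1^+\).

It is enough to prove (\ref{upper}), because (\ref{lower}) is (\ref{upper}) for
\(-H\), \(-C\) and the weight \(w(-t)\). Write \(\beta=\beta_-\). We may assume
\(\beta\ne0\), since the value \(0\) can be approached by small negative ones.
By (\ref{weight}) the function \(g(t)=w(t)-\beta t\) is non-decreasing, so the
\(g(\lambda_k)\) are the ordered eigenvalues of \(g(H)\). Moreover,
\[
g(H)+\beta T=W^{1/2}(1+\beta C)W^{1/2}>0,\qquad
g(\lambda_k)+\beta\mu_k=w(\lambda_k)(1+\beta\delta_k)>0 .
\]
Apply (\ref{classical}) to \(X=g(H)\), \(Y=|\beta|T\), take products and divide
by \(\det W\). We find that \(\prod_k(1+\beta\delta_k)\) is at least
\(\det(1+\beta C)\) if \(\beta<0\), and at most \(\det(1+\beta C)\) if
\(\beta>0\). In both cases
\begin{equation}\label{trace}
\sum_{k=1}^nL_\beta(\delta_k)\le\Tr L_\beta(C).
\end{equation}

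To pass to a set \(S\) of \(m\) indices we use the splitting technique of
\cite{lm}. Put \(s=c_m^+\) and \(C'=s+(C-s)_+\), where \((\cdot)_+\) is the
positive part. Then \(C'\) satisfies (\ref{small}). Since \(C'\ge C\) and
\(C'\ge s\), the displacements belonging to \(C'\) satisfy
\(\delta_k'\ge\max\{\delta_k,s\}\). Now (\ref{trace}) for \(C'\) yields
\[
\sum_{k\in S}L_\beta(\delta_k)+(n-m)L_\beta(s)\le\sum_{k=1}^nL_\beta(\delta'_k)
\le\sum_{j=1}^mL_\beta(c_j^+)+(n-m)L_\beta(s),
\]
which is (\ref{upper}). Q.E.D.

\begin{remark}
(i) For \(w=1\), \(\beta_\pm=0\) this is Lidskii's theorem. For \(H>0\),
\(w(t)=t\), \(\beta_\pm=1\) it is the multiplicative version, with no upper
restriction on \(C\).

(ii) The condition (\ref{weight}) is necessary. Let \(H=\diag(s,t)\) with
\(w(s),w(t)>0\), let \(\beta\) be the difference quotient in (\ref{weight}), and
let \(C\) have zero diagonal and off-diagonal entries \(\epsilon\). Then
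\(\delta_k=O(\epsilon^2)\) and
\(\delta_1+\delta_2=-\beta\epsilon^2+O(\epsilon^4)\), whereas
\(\Tr L_{\beta_\pm}(C)=-\beta_\pm\epsilon^2+O(\epsilon^4)\). So (\ref{upper}) and
(\ref{lower}) force \(\beta_-\le\beta\le\beta_+\).
\end{remark}

\section{Counting the spectrum}

In this section we use only that \(\tau\) is a symmetric form on a dense subspace
\(\cQ\) and that \(T\) is selfadjoint and satisfies (\ref{repr}). In particular,
nothing is assumed about \({\cal D}(|T|^{1/2})\). Conditions of the type
(\ref{angle}) below serve as hypotheses in the minimax principles of
\cite{gls,seel1}. Here we have to derive such a condition in the absence of a gap.

\begin{prop}\label{transversal}
Let \(P\) be an orthogonal projection with \(P\cQ\subseteq\cQ\). Suppose that
\(\tau\ge x\) on \(P\cQ\) and that \(\tau\) is bounded from above on
\((1-P)\cQ\). Then
\begin{equation}\label{angle}
\|PE_T((-\infty,y])\|<1\qquad\mbox{for all }y<x .
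\end{equation}
\end{prop}
{\bf Proof.} After a shift, \(x=0\) and \(y=-\gamma<0\). Put \(P^\perp=1-P\) and
choose \(M>0\) with \(\tau\le M\) on \(P^\perp\cQ\). For \(\psi\) in the range of
\(E_T((-\infty,-\gamma])\) and \(t\ge0\) let
\[
\psi_t=e^{tT}\psi,\qquad g(t)=\|P^\perp\psi_t\|^2 .
\]
The function \(g\) is bounded and continuous. For \(t>0\) we have
\(\psi_t\in{\cal D}(T)\subseteq\cQ\), \(g\) is continuously differentiable, and
by (\ref{repr})
\[
g'(t)=2\Re\,\tau(\psi_t,P^\perp\psi_t)
=\tau[\psi_t]-\tau[P\psi_t]+\tau[P^\perp\psi_t]\le(T\psi_t,\psi_t)+Mg(t).
\]
Multiplying by \(e^{-Mt}\) and integrating we obtain
\begin{align*}
\|P^\perp\psi\|^2=g(0)&\ge-\int_0^\infty e^{-Mt}(T\psi_t,\psi_t)\,dt\\
&=\int\frac{|\lambda|}{M+2|\lambda|}\,d(E_T(\lambda)\psi,\psi)
\ge\frac{\gamma}{M+2\gamma}\|\psi\|^2 .
\end{align*}
This implies (\ref{angle}). Q.E.D.

\begin{theorem}\label{counting}
Let \(\cH=\cH_-\oplus\cH_0\oplus\cH_+\), where \(\cH_0\subseteq\cQ\) is finite
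dimensional and the three orthogonal projections leave \(\cQ\) invariant. Let
\(\tau^\pm\) be symmetric forms on \(\cQ\), block diagonal in this decomposition,
such that
\[
\tau^-\le\tau\le\tau^+,\qquad \tau^-\ge x_1\ \mbox{ on }\cH_+\cap\cQ,\qquad
\tau^+\le x_2\ \mbox{ on }\cH_-\cap\cQ .
\]
Let \(T_0^\pm\) be the matrices of \(\tau^\pm\) in \(\cH_0\). Let \(n_1\) be the
number of eigenvalues of \(T_0^-\) in \([x_1,\infty)\) and \(n_2\) that of
\(T_0^+\) in \((x_2,\infty)\). Then, for \(y_1<x_1\) and \(y_2>x_2\),
\begin{align}
\dim E_T((y_1,y_2))&\ge n_1-n_2,\qquad\mbox{if }y_1<y_2,\label{atleast}\\
\dim E_T([y_2,y_1])&\le n_2-n_1,\qquad\mbox{if }y_2\le y_1.\label{atmost}
\end{align}
\end{theorem}
{\bf Proof.} Let \(R\) be the projection onto \(\cH_+\), let \(F_1,F_2\) be the
spectral projections in \(\cH_0\) belonging to the eigenvalues counted by
\(n_1,n_2\), and put \(P_i=R+F_i\). Comparison with \(\tau^\pm\) shows that
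\(\tau\) is bounded from below on \(P_i\cQ\) and from above on \((1-P_i)\cQ\).
It also gives \(\tau\ge x_1\) on \(P_1\cQ\) and \(\tau\le x_2\) on
\((1-P_2)\cQ\). Set
\[
Q_1=E_T((y_1,\infty)),\qquad Q_2=E_T([y_2,\infty)).
\]
Proposition \ref{transversal}, applied to \(T\) and to \(-T\), gives
\[
\|P_1(1-Q_1)\|<1,\qquad\|(1-P_2)Q_2\|<1 .
\]
By the first inequality \(P_1Q_1P_1\) is invertible in \(P_1\cH\), so \(P_1\) maps
\(Q_1\cH\) onto \(P_1\cH\). By the second, \(P_2\) is injective on \(Q_2\cH\).
For \(\cN_i=Q_i\cH\cap\ker R\) we thus have \(P_1\cN_1=F_1\cH\) and
\(P_2\cN_2\subseteq F_2\cH\), and hence
\[
\dim\cN_1\ge n_1,\qquad\dim\cN_2\le n_2 .
\]

If \(y_1<y_2\), then \(\cN_2\) is the kernel of \(Q_1-Q_2=E_T((y_1,y_2))\) on
\(\cN_1\). This gives (\ref{atleast}).

If \(y_2\le y_1\), then \(\cN_1\) is the kernel of \(E=Q_2-Q_1=E_T([y_2,y_1])\)
on \(\cN_2\). Moreover, \(E\) maps \(\cN_2\) onto \(E\cH\). Indeed,
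\(RQ_1\cH=\cH_+\), so for each \(\psi\in E\cH\) there is a \(\phi\in Q_1\cH\) with
\(R(\psi+\phi)=0\). This gives (\ref{atmost}). Q.E.D.

\section{The whole spectrum}

\begin{definition}
A finite or infinite real sequence \((\lambda_k)\) is an {\em enumeration of the
spectrum} of \(H\), if for every open interval \(\Delta\) the number of indices
\(k\) with \(\lambda_k\in\Delta\) equals \(\dim E_H(\Delta)\).
\end{definition}
Thus an enumeration is dense in \(\sigma(H)\) and contains each isolated
eigenvalue according to its multiplicity. To get one, list the discrete
eigenvalues together with infinitely many copies of a countable dense subset of
\(\sigma_{ess}(H)\). An enumeration remains one if countably many points of
\(\sigma_{ess}(H)\) are added. Padding by points of the essential spectrum is
familiar from \cite{kato87}; for bounded operators and the operator norm, whole
spectra were compared by Azoff and Davis \cite{ad}.

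We need the following consequence of Hall's marriage theorem. It is proved in
the Appendix.

\begin{prop}\label{marriage}
Let \(I_i=[p_i,q_i]\), \(i=1,\dots,N\), be intervals with non-decreasing \(p_i\)
and \(q_i\). Let \((\mu_j)_{j\ge1}\) be a real sequence and \(n\ge1\). Suppose that
\begin{itemize}
\item[(a)] for \(i\le i'\) the interval \([p_i,q_{i'}]\) contains at least
\(i'-i+1\) terms \(\mu_j\);
\item[(b)] if \(x\le y\) are among \(\mu_1,\dots,\mu_n\), then the number of
\(I_i\) meeting \([x,y]\) is at least the number of \(j\le n\) with
\(\mu_j\in[x,y]\).
\end{itemize}
Then there are distinct indices \(j_1,\dots,j_N\), among them \(1,\dots,n\), with
\(\mu_{j_1}\le\cdots\le\mu_{j_N}\) and \(\mu_{j_i}\in I_i\) for all \(i\).
\end{prop}

We can now prove our main result.

\begin{theorem}\label{maintheorem}
Let \(H\) be selfadjoint, let \(w,C\) satisfy (\ref{weight}), (\ref{small}), and
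let \(T\) be given by (\ref{tau}), (\ref{repr}). Then there are enumerations
\((\lambda_k)\), \((\mu_k)\) of the spectra of \(H\), \(T\) and a sequence
\((\delta_k)\) dominated by \(C\) such that, for all \(k,l\),
\[
\mu_k=\lambda_k+\delta_kw(\lambda_k),\qquad
(\lambda_k-\lambda_l)(\mu_k-\mu_l)\ge0 .
\]
\end{theorem}
{\bf Proof.} By Theorem \ref{matrix} we may assume \(\dim\cH=\infty\). We may also
assume that \(\cH\) is separable. Otherwise pass to a separable subspace which
reduces \(H,T,C\) and in which their spectral projections for open intervals with
rational ends keep their dimensions.

Fix any enumerations \((\lambda_k)_{k\ge1}\) and \((\mu_j)_{j\ge1}\) of the two
spectra. In the first three steps we fix \(n\), put \(\eta=\eta_0/n\) with
\(\eta_0\) from Sect.~2, and construct a finite matching which includes the first
\(n\) terms of both. In the last step \(n\to\infty\).

\medskip\noindent
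{\em Step 1: Diagonalisation of \(H\).} Given \(\epsilon>0\), divide the real line
into intervals of length \(\epsilon\) whose ends are neither eigenvalues of \(H\)
nor terms \(\lambda_k\). In the spectral subspace of each interval choose an
orthonormal basis, indexed by those \(k\) for which \(\lambda_k\) lies in the
interval. We obtain an orthonormal basis \((e_k)\) of \(\cH\) and a selfadjoint
operator \(\tilde H\) with \(\tilde He_k=\lambda_ke_k\). For a real, uniformly
continuous function \(\varphi\) on \(\sigma(H)\) the norm of
\(\varphi(H)-\varphi(\tilde H)\) is at most the supremum of the oscillations of
\(\varphi\) over the intervals. We apply this to \(|t|^{1/2}\), \(t\) and
\(w(t)^{1/2}\). It follows that the form \(\tilde h\) of \(\tilde H\) has the
domain \(\cQ\), that \(|h-\tilde h|\le\epsilon\), and that \(V=w(\tilde H)^{1/2}\)
satisfies \(\|W^{1/2}-V\|\to0\) as \(\epsilon\to0\). Now use
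\[
|(C(u+v),u+v)-(Cu,u)|\le\frac\eta2\|u\|^2+
\Bigl(\frac{2\|C\|^2}{\eta}+\|C\|\Bigr)\|v\|^2
\]
with \(u=V\psi\), \(v=(W^{1/2}-V)\psi\). We can thus fix \(\epsilon\) so small that
\begin{equation}\label{step1}
\bigl|\tau[\psi]-\tilde h[\psi]-(CV\psi,V\psi)\bigr|
\le\frac\eta2\|V\psi\|^2+\eta\|\psi\|^2,\qquad\psi\in\cQ .
\end{equation}

\medskip\noindent
{\em Step 2: Enclosure of \(\tau\).} The operators \(K^+=(C-c_\infty^+)_+\) and
\(K^-=(c_\infty^--C)_+\) are compact, with the singular values
\(|c_j^\pm-c_\infty^\pm|\). Let \(\Pi\) be the projection onto the span of
\(e_1,\dots,e_{N_0}\), where \(N_0\) is so large that
\(\|K^\pm-\Pi K^\pm\Pi\|\le\eta/2\). Put
\[
C^\pm=c_\infty^\pm\pm\eta\pm\Pi K^\pm\Pi,\qquad
\tau^\pm[\psi]=\tilde h[\psi]+(C^\pm V\psi,V\psi)\pm\eta\|\psi\|^2 .
\]
Then \(C^-+\eta/2\le C\le C^+-\eta/2\), and (\ref{step1}) gives
\(\tau^-\le\tau\le\tau^+\).

Let \(N\ge\max\{N_0,n\}\) and let \(\cH_0\) be the span of \(e_1,\dots,e_N\). The
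form \(\tau^\pm\) is the orthogonal sum of a matrix \(T_0^\pm\) in \(\cH_0\) and
of the diagonal form with the entries \(f^\pm(\lambda_k)\), \(k>N\), where
\[
f^\pm(t)=t+(c_\infty^\pm\pm\eta)w(t)\pm\eta .
\]
By (\ref{mono}) both \(f^\pm\) are increasing. Let \(t_1\le\cdots\le t_N\) be the
rearrangement of \(\lambda_1,\dots,\lambda_N\) and let
\(\nu_1^\pm\le\cdots\le\nu_N^\pm\) be the eigenvalues of \(T_0^\pm\). The
\(j\)-th largest eigenvalue of \(C^+\) in \(\cH_0\) lies between
\(c_\infty^++\eta\) and \(c_j^++\eta\), and correspondingly for \(C^-\). So
Theorem \ref{matrix} gives
\begin{equation}\label{nu}
\nu_i^\pm=t_i+\delta_i^\pm w(t_i)\pm\eta ,
\end{equation}
where \(\delta_i^\pm\) lies between \(c_\infty^\pm\pm\eta\) and
\(c_1^\pm\pm\eta\) and, for sets \(S\) of \(m\) indices,
\begin{equation}\label{etabounds}
\sum_{i\in S}L_{\beta_-}(\delta_i^+)\le\sum_{j=1}^mL_{\beta_-}(c_j^++\eta),\qquad
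\sum_{i\in S}L_{\beta_+}(\delta_i^-)\ge\sum_{j=1}^mL_{\beta_+}(c_j^--\eta).
\end{equation}
In particular,
\begin{equation}\label{nested}
\nu_i^-\le f^-(t_i)\le f^+(t_i)\le\nu_i^+ .
\end{equation}

\medskip\noindent
{\em Step 3: A finite matching.} We claim that for large \(N\) the intervals
\(I_i=[\nu_i^--\eta,\nu_i^++\eta]\) satisfy the conditions of Proposition
\ref{marriage}.

To check (a), let \(i\le i'\). Let \(\cH_+\) be the closed span of the \(e_k\)
with \(k>N\), \(\lambda_k\ge t_i\), and \(\cH_-\) that of the remaining \(e_k\),
\(k>N\). By (\ref{nested}) and the monotonicity of \(f^\pm\), Theorem
\ref{counting} applies with \(x_1=\nu_i^-\), \(x_2=\nu_{i'}^+\). Here
\(n_1\ge N-i+1\) and \(n_2\le N-i'\). So (a) follows from (\ref{atleast}) with
\(y_1=x_1-\eta\), \(y_2=x_2+\eta\).

In (b) there are only finitely many pairs \(x\le y\); fix one. Suppose first that
\([f^-(\lambda_k)-\eta,f^+(\lambda_k)+\eta]\) meets \([x,y]\) for infinitely many
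\(k\). Then, by (\ref{nested}), at least \(n\) of the \(I_i\) meet \([x,y]\) when
\(N\) is large. Otherwise, for large \(N\), each \(k>N\) satisfies either
\(f^-(\lambda_k)>y+\eta\) or \(f^+(\lambda_k)<x-\eta\). Let \(\cH_+\) and
\(\cH_-\) be the closed spans of the \(e_k\) of the first and of the second kind.
Theorem \ref{counting} applies with \(x_1=y+\eta\), \(x_2=x-\eta\), and
(\ref{atmost}) gives
\[
\dim E_T\bigl([x-\tfrac\eta2,y+\tfrac\eta2]\bigr)\le
\#\{i:\nu_i^++\eta>x\}-\#\{i:\nu_i^--\eta\ge y\}.
\]
The left hand side is at least the number of terms \(\mu_j\) in \([x,y]\). The
second set on the right is contained in the first, and for \(i\) in their
difference \(I_i\) meets \([x,y]\). This proves (b).

Fix such an \(N\) and pair \(t_i\) with the term \(\mu_{j_i}\) from Proposition
\ref{marriage}. We obtain a finite set \(M_n\) of index pairs \((k,j)\) in which
each \(k\) and each \(j\) occurs at most once, and all \(k\le n\) and all
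\(j\le n\) do occur. The pairing preserves the order. By (\ref{nu}), the \(i\)-th
pair \((\lambda,\mu)=(t_i,\mu_{j_i})\) satisfies
\begin{equation}\label{pair}
\lambda+\delta_i^-w(\lambda)-2\eta\le\mu\le\lambda+\delta_i^+w(\lambda)+2\eta .
\end{equation}

\medskip\noindent
{\em Step 4: The limit.} Let \(j_n(k)\) be the partner of \(k\), and \(k_n(j)\)
the partner of \(j\), in \(M_n\). By (\ref{pair}) and (\ref{mono}) the sequences
\(\mu_{j_n(k)}\) and \(\lambda_{k_n(j)}\) are bounded in \(n\). By a diagonal
argument we pass to a subsequence along which all of them converge and each of
\(j_n(k)\), \(k_n(j)\) is either eventually constant or tends to infinity.

Each \(k\) and each \(j\) determines a \emph{thread}, namely the sequence of those
pairs in \(M_n\), \(n\) large, in which it occurs. Two threads are either
eventually equal or eventually distinct, and we identify the eventually equal
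ones. Along each thread the points \((\lambda_k,\mu_j)\) converge to some
\((\lambda,\mu)\). These countably many limits are the required pairs, as we now
verify.

Their first components are the original terms \(\lambda_k\), each taken once,
together with the limits of \(\lambda_{k_n(j)}\) for those \(j\) for which
\(k_n(j)\to\infty\). The latter belong to \(\sigma_{ess}(H)\). So the first
components enumerate the spectrum of \(H\), and likewise the second components
that of \(T\). The order relation survives the limit.

For a limit pair with \(w(\lambda)>0\) put \(\delta=(\mu-\lambda)/w(\lambda)\).
By (\ref{pair}) we have \(\limsup\delta_i^-\le\delta\le\liminf\delta_i^+\) along
the thread, so \(\delta\in[c_1^-,c_1^+]\). Finitely many distinct threads
eventually use distinct indices \(i\). Hence (\ref{etabounds}) gives
(\ref{upper}) and (\ref{lower}) for every finite set of such pairs. If
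\(w(\lambda)=0\), then (\ref{pair}) gives \(\mu=\lambda\), and we put
\(\delta=c_\infty^+\). Since \(c_j^-\le c_\infty^+\le c_j^+\) for all \(j\), such
pairs can be added to \(S\) without violating (\ref{upper}) or (\ref{lower}).
Q.E.D.

\medskip
If there is a point from which to count, we may use the usual numbering.

\begin{cor}\label{gap}
In the situation of Theorem \ref{maintheorem} let \(r,d\) be real numbers such
that, for \(t\in\sigma(H)\),
\[
t+c_1^+w(t)\le d\quad\mbox{if }t\le r,\qquad t+c_1^-w(t)>d\quad\mbox{if }t>r .
\]
For \(k=1,2,\dots\) put
\[
\lambda_k=\inf\{t>r:\dim E_H((r,t))\ge k\},\qquad
\mu_k=\inf\{t>d:\dim E_T((d,t))\ge k\}.
\]
Then \(\lambda_k\) and \(\mu_k\) are finite for the same \(k\). For these \(k\) we
have \(\mu_k=\lambda_k+\delta_kw(\lambda_k)\) with a sequence \((\delta_k)\)
dominated by \(C\).
\end{cor}
{\bf Proof.} A pair \((\lambda,\mu)\) from Theorem \ref{maintheorem} has
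\(\lambda>r\) if and only if \(\mu>d\). The pairs with this property are totally
ordered, componentwise. Remove a least one, then a least one of the rest, and so
on. As long as this is possible it produces
\((\lambda_1,\mu_1),(\lambda_2,\mu_2),\dots\) Suppose that at some stage the rest
is non-void and has no least element. Then it contains a strictly decreasing
sequence of pairs tending to its componentwise infimum, and all further
\((\lambda_k,\mu_k)\) equal this infimum. Take all further \(\delta_k\) equal to
one limit point of the displacements along that sequence. The inequalities
follow by continuity. Q.E.D.

\begin{remark}
The numbers in Corollary \ref{gap} are the increasingly ordered eigenvalues above
\(r\) and \(d\), continued, when these are exhausted, by the next point of the
essential spectrum. In Theorems 4.13 and 4.15 of \cite{ves} one can take for \(d\)
any point of the interval called \({\cal I}_-\) there, and the bounds of those
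theorems are our case \(m=1\). Letting \(m\to\infty\) in (\ref{upper}) and
(\ref{lower}) shows that all limit points of \((\delta_k)\) lie in
\([c_\infty^-,c_\infty^+]\). So the edges \(\lambda_\infty=\lim\lambda_k\) and
\(\mu_\infty=\lim\mu_k\) of the essential spectra, if finite, satisfy
\[
c_\infty^-w(\lambda_\infty)\le\mu_\infty-\lambda_\infty\le c_\infty^+w(\lambda_\infty).
\]
\end{remark}

Let \(s_1\ge s_2\ge\cdots\) be the numbers \(c_j^+\) formed for \(|C|\). For
compact \(C\) they are its singular values.

\begin{cor}\label{norms}
Let \(\beta_\pm=\pm b\) and \(0<\theta=b\|C\|<1\), and let \((\delta_k)\) be as in
Theorem \ref{maintheorem} or Corollary \ref{gap}. Then, for every set \(S\) of
\(m\) indices,
\begin{align}
\prod_{k\in S}(1-b|\delta_k|)&\ge\prod_{j=1}^m(1-bs_j),\label{absolute}\\
\sum_{k\in S}|\delta_k|&\le\frac1\theta\log\frac1{1-\theta}\ \sum_{j=1}^ms_j,\label{kyfan}\\
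\sum_{k\in S}|\delta_k|^p&\le\sum_{j=1}^ms_j^p,\qquad
\mbox{if }1<p<\infty,\ \theta\le1-\frac1p .\label{schatten}
\end{align}
\end{cor}
{\bf Proof.} Put \(\ell=L_{-b}\), so that \(L_b(x)=-\ell(-x)\). Apply (\ref{upper})
to the \(m_+\) indices in \(S\) with \(\delta_k\ge0\) and (\ref{lower}) to the
other \(m_-\). This gives
\begin{equation}\label{weak}
\sum_{k\in S}\ell(|\delta_k|)\le\sum_{j=1}^{m_+}\ell(c_j^+)+
\sum_{j=1}^{m_-}\ell(-c_j^-)\le\sum_{j=1}^m\ell(s_j).
\end{equation}
For the last step drop the non-positive terms and note that \(|C|\) is the
orthogonal sum of the positive and the negative part of \(C\). Now (\ref{weak})
is (\ref{absolute}). It implies (\ref{kyfan}), because
\(x\le\ell(x)\le x\ell(\|C\|)/\|C\|\) for \(0\le x\le\|C\|\). Finally,
(\ref{weak}) is a weak majorisation, so it is preserved by increasing convex
functions (\cite{bhatia}, Ch.~II). The derivative of \(x^p\) with respect to
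\(\ell(x)\) is
\begin{equation}\label{derivative}
px^{p-1}(1-bx),
\end{equation}
which increases for \(0\le bx\le1-1/p\). This gives (\ref{schatten}). Q.E.D.

\medskip
By Ky Fan's dominance theorem, (\ref{kyfan}) extends with the same constant to
all symmetric norms.

\section{Sharpness}

We return to the weight \(a+b|t|\) and show that, apart from the order of the
entries, (\ref{main}) describes exactly the closure of the set of possible
displacements. The corresponding fact for \(b=0\) follows from Horn's theorem on
the diagonals of Hermitian matrices \cite{horn}. The family \(C(\xi)\) in the proof
is a torus orbit of a flag, as in Atiyah's convexity theorem \cite{atiyah}.

\begin{theorem}\label{converse}
Let \(a\) be real, \(b>0\), and \(1/b>c_1\ge\cdots\ge c_n>-1/b\). Let
\(d=(d_1,\dots,d_n)\) be dominated by \(\diag(c_1,\dots,c_n)\), with
\(\beta_\pm=\pm b\). Then for every \(\epsilon>0\) there are real symmetric
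matrices \(H,C\) of order \(n\) such that \(a+b|H|>0\), \(C\) has the eigenvalues
\(c_1,\dots,c_n\), and the displacements (\ref{delta}), suitably permuted, differ
from the \(d_k\) by less than \(\epsilon\).
\end{theorem}
{\bf Proof.} Replacing \(w,C,d\) by \(w/b,bC,bd\) we may take \(b=1\). If \(H\) is
invertible and \(\rho\to\infty\), the displacements for \(\rho H\) and the weight
\(a+|t|\) tend to those for \(H\) and the weight \(|t|\). So let \(w(t)=|t|\). We
call a vector \emph{attainable for} \(c=(c_1,\dots,c_n)\), if a permutation of it
is a limit of displacement vectors belonging to invertible matrices \(H\) and to
matrices \(C\) with the eigenvalues \(c_j\). We use induction on \(n\); the case
\(n=1\) is trivial.

\medskip\noindent
{\em Step 1: Orthogonal sums.} Let \(\gamma=\max|c_j|<1\). By Theorem
\ref{matrix},
\begin{equation}\label{intervals}
\mu_k\in[\lambda_k-\gamma|\lambda_k|,\ \lambda_k+\gamma|\lambda_k|].
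\end{equation}
Let \(H\) and \(C\) be orthogonal sums of two blocks, such that the intervals
(\ref{intervals}) of one block are disjoint from those of the other. Then the
ordered pairing of the eigenvalues respects the blocks. The disjointness can
always be achieved by multiplying one block of \(H\) by a large positive number,
which does not change its displacements. So if \(d',d''\) are attainable for
\(c',c''\), then \((d',d'')\) is attainable for \((c',c'')\).

\medskip\noindent
{\em Step 2: A path of matrices \(H\).} Choose \(q\) with
\(e^q>(1+\gamma)/(1-\gamma)\) and put
\[
H(u)=\diag(\lambda_1(u),\dots,\lambda_n(u)),\qquad
\lambda_k(u)=\sinh(q(k-u)),\qquad 0\le u\le n+1 .
\]
Since \(\sinh(x+q)\ge e^q\sinh x\), the intervals (\ref{intervals}) are pairwise
disjoint. Let \({\cal O}\) be the compact set of real symmetric matrices with the
eigenvalues \(c_j\). For \(u\notin\{1,\dots,n\}\) and \(C\in{\cal O}\) let
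\(\delta(u,C)\) be the displacement vector. We show in the Appendix that
\begin{equation}\label{continuity}
\delta\ \mbox{ extends continuously to }\ [0,n+1]\times{\cal O}.
\end{equation}
All values of this extension are attainable. As \(H(0)\) is positive and
\(H(n+1)\) is negative definite, taking the determinant of \(T\) gives
\begin{equation}\label{ends}
\prod_k(1+\delta_k(0,C))=\prod_j(1+c_j),\qquad
\prod_k(1-\delta_k(n+1,C))=\prod_j(1-c_j).
\end{equation}

\medskip\noindent
{\em Step 3: A family of matrices \(C\).} Let \(V_m\subseteq{\bf R}^n\) consist of
the vectors \((f(1),\dots,f(n))\), where \(f\) is a polynomial of degree less than
\(m\). For \(\xi\in{\bf R}^n\) let \(\Pi_m(\xi)\) be the orthogonal projection
onto \(\diag(e^{\xi_1},\dots,e^{\xi_n})V_m\), with \(\Pi_0=0\), and put
\[
C(\xi)=\sum_{m=1}^nc_m\bigl(\Pi_m(\xi)-\Pi_{m-1}(\xi)\bigr)\in{\cal O}.
\]
This depends continuously on \(\xi\). Let \(S\) be a set of \(m\) coordinates,
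\(0<m<n\). By Lagrange interpolation \(V_m\) is the graph of a matrix
\((B_{ij})_{i\notin S,\,j\in S}\) over the coordinate subspace \({\bf R}^S\). The
range of \(\Pi_m(\xi)\) is then the graph of \((e^{\xi_i-\xi_j}B_{ij})\). Hence
\begin{equation}\label{split}
\Pi_m(\xi)\to\mbox{the projection onto }{\bf R}^S,\quad\mbox{if}\quad
\min_{j\in S}\xi_j-\max_{i\notin S}\xi_i\to\infty .
\end{equation}

\medskip\noindent
{\em Step 4: A fixed point.} Let \(u(\xi)\) be the point of \([0,n+1]\) nearest to
\(\xi_1\) and put \(D(\xi)=\delta(u(\xi),C(\xi))\). Map \(\xi\in[-R,R]^n\) to the
point of this cube nearest to \(\xi+d-D(\xi)\). By Brouwer's theorem there is a
fixed point \(\xi\), and at this point
\[
D_i(\xi)<d_i\ \Rightarrow\ \xi_i=R,\qquad D_i(\xi)>d_i\ \Rightarrow\ \xi_i=-R .
\]
If \(D(\xi)=d\) for some \(R\), we are done. Otherwise \(\max|\xi_i|=R\), so two
neighbouring points of the set \(\{0,\xi_1,\dots,\xi_n\}\) leave a gap of length
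at least \(R/n\). Let \(S\) be the set of those \(i\) for which \(\xi_i\) lies
above this gap. Then \(\xi_i\ne-R\) for \(i\in S\) and \(\xi_i\ne R\) for
\(i\notin S\). Let \(R\to\infty\) along a sequence on which \(S\) is constant and
\((u(\xi),C(\xi))\) converges to some \((u,C)\). For \(\delta=\delta(u,C)\) we
obtain
\begin{equation}\label{signs}
\delta_i\le d_i\quad(i\in S),\qquad\delta_i\ge d_i\quad(i\notin S).
\end{equation}

If \(S=\{1,\dots,n\}\), then \(\xi_1\ge R/n\), so \(u=n+1\). By (\ref{ends}),
(\ref{signs}) and the assumption on \(d\),
\[
\prod(1-c_j)=\prod(1-\delta_k)\ge\prod(1-d_k)\ge\prod(1-c_j).
\]
Hence \(d=\delta\), which is attainable. If \(S\) is void, then \(u=0\) and the
same argument applies to the other product in (\ref{ends}).

Finally, let \(S\) have \(m\) elements, \(0<m<n\). By (\ref{split}), \(C\) is the
orthogonal sum of a block in \({\bf R}^S\) with the eigenvalues \(c_1,\dots,c_m\)
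and a block with the eigenvalues \(c_{m+1},\dots,c_n\). By Step 1, Theorem
\ref{matrix} and (\ref{continuity}), the vector \((\delta_i)_{i\in S}\) is
dominated by the first block. The same is then true of \((d_i)_{i\in S}\): its
inequalities (\ref{upper}) are among those assumed for \(d\), and its inequalities
(\ref{lower}) follow from (\ref{signs}). Symmetrically, \((d_i)_{i\notin S}\) is
dominated by the second block. By the induction hypothesis and Step 1, \(d\) is
attainable. Q.E.D.

\begin{cor}
For the weight \(a+b|t|\), \(b>0\), and each \(\theta\in(0,1)\) the constant in
(\ref{kyfan}) is best possible. For each \(\theta\in(1-1/p,1)\) the inequality in
(\ref{schatten}) fails for some matrices of order two.
\end{cor}
{\bf Proof.} Given \(c_1,\dots,c_n\), define \(x\) by \(n\ell(x)=\sum\ell(c_j)\),
where \(\ell=L_{-b}\). The vector \((x,\dots,x)\) satisfies (\ref{upper}). As
\(\ell\) is convex, \(x\) is at least the arithmetic mean of the \(c_j\); as
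\(L_b\) is concave, (\ref{lower}) follows. So Theorem \ref{converse} applies to
this vector.

For \(c=(\theta/b,0,\dots,0)\) we have \(nx\to\ell(\theta/b)\) as \(n\to\infty\),
which proves the first assertion. For the second take \(n=2\) and
\(1-1/p<bc_2<bc_1=\theta\). On \([c_2,c_1]\) the function (\ref{derivative})
strictly decreases, so the \(p\)-th power is a strictly concave function of
\(\ell\) there. Hence \(2x^p>c_1^p+c_2^p\). Q.E.D.

\begin{remark}
The range \(b\|C\|<1\) cannot be enlarged. Take \(a=0\), \(b=1\).

(i) Let \(H=\diag(1,2,3,\dots)\) and \(C=\diag(0,-1,-1,\dots)\), so \(\|C\|=1\).
Then \(\tau\) is the restriction to \(\cQ\) of the form of the bounded operator
\(T=\diag(1,0,0,\dots)\). There is no order preserving matching, because the
eigenvalue \(1\) of \(T\) would have to be paired with a largest eigenvalue of
\(H\). (For matrices, (\ref{main}) extends to \(b\|C\|=1\) by continuity.)

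(ii) Beyond this value there is no bound at all, whichever pairing is used. For
\(\epsilon,\eta>0\) let
\[
H=\left[\begin{array}{cc}1&0\\0&\epsilon^2\end{array}\right],\qquad
C=\left[\begin{array}{rr}-1&\eta\\ \eta&-1\end{array}\right].
\]
Then \(\|C\|=1+\eta\) and \(T\) has the eigenvalues \(\pm\eta\epsilon\). The
relative displacement of \(\epsilon^2\) is at least \(\eta/\epsilon-1\) in
modulus, which is unbounded as \(\epsilon\to0\).
\end{remark}

\section{Appendix}

{\bf Proof of Proposition \ref{marriage}.} Join \(i\) to \(j\) if
\(\mu_j\in I_i\). By Hall's theorem, a finite set of vertices on one side of this
bipartite graph can be matched, if each of its subsets has at least as many
neighbours as elements.

Take a set of intervals. Each connected component of their union has the form
\([p_i,q_{i'}]\), where \(i\) and \(i'\) are the least and the greatest index
occurring in it. By (a) it contains at least as many terms as intervals. So all
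\(N\) intervals can be matched.

Take a set of terms \(\mu_j\), \(j\le n\). Order it and divide it into maximal runs
in which any two consecutive terms lie in a common interval. Different runs have
no common neighbour. Let \([x,y]\) be the convex hull of a run. An interval which
meets \([x,y]\) contains a term of the run. Otherwise it would lie strictly
between two consecutive terms, hence in the interior of another interval,
contrary to the monotonicity of \(p_i\) and \(q_i\). By (b), Hall's condition
holds, so \(1,\dots,n\) can be matched.

Enlarge the latter matching along augmenting paths to one of the maximal size
\(N\). Matched vertices stay matched in this process. We obtain \(N\) terms,
including the first \(n\), one assigned to each interval. At least \(i\) of them
are \(\le q_i\) and at least \(N-i+1\) are \(\ge p_i\). So the \(i\)-th smallest
lies in \(I_i\). Q.E.D.

\medskip\noindent
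{\bf Proof of (\ref{continuity}).} The eigenvalues \(\mu_j\) are continuous on
\([0,n+1]\times{\cal O}\). So we need only consider \(\delta_k\) as \(u\to k\),
\(u\ne k\), and \(C\to C_0\). With \(J=\sign H(u)\) we have
\(T=|H|^{1/2}(J+C)|H|^{1/2}\) and therefore
\[
\prod_j\frac{\mu_j}{|\lambda_j|}=\det(J+C).
\]
Let a prime denote the deletion of the \(k\)-th row and column. The matrix \(J'\)
is constant near \(u=k\), and \(J'+C'\) is invertible because \(\|C\|<1\). In the
limit the \(k\)-th row and column of \(T\) vanish, and \(\mu_k\to0\) by
(\ref{intervals}). Hence
\[
\prod_{j\ne k}\frac{\mu_j}{|\lambda_j|}\to\det(J'+C_0')\ne0 .
\]
Let \(v\) be the \(k\)-th column of \(C_0\) without its diagonal entry. Dividing
the two relations and using the Schur complement formula we obtain
\[
\delta_k=\frac{\mu_k}{|\lambda_k|}-J_{kk}\to(C_0)_{kk}-v^*(J'+C_0')^{-1}v .
\]
This limit does not depend on the sign \(J_{kk}\), so it is the same from both
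sides, and it is continuous in \(C_0\). Q.E.D.

\end{document}
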